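\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\W}{\mathscr{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cut}[1]{\|#1\|_\square}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Large deviations for interacting edges]{A sample-path large deviation principle\\ for dense random graphs with interacting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
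We study Markov dynamics on graphs with $n$ vertices in which boundedly many edges are rewired at a time, at rates that may depend on the current graph. Examples are the Glauber dynamics of exponential random graphs and all continuous-time flip processes. We prove a sample-path large deviation principle (LDP) with rate $\binom n2$ for the empirical graphon, uniformly in time and with one relabelling of the vertices for the whole path. The LDP holds for every rewiring rule if the initial graphon is bounded away from $0$ and $1$, and for every initial graphon if edges can always be switched. It holds for every rule and every initial graphon after $o(n^2)$ edges of the initial graph are changed. This proviso cannot be removed: we construct a flip process and an initial graphon $0<u<1$, with $\log u$ and $\log(1-u)$ integrable, for which the LDP fails.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}

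We give the background in Section~\ref{S1.1}, fix the path space in Section~\ref{S1.2} and define the dynamics in Section~\ref{S1.3}. The theorems are stated in Section~\ref{S1.4} and discussed in Section~\ref{S1.5}.

\subsection{Motivation and background}\label{S1.1}

Chatterjee and Varadhan \cite{CV} found the large deviations of the dense Erd\H{o}s-R\'enyi random graph in the space of graphons. Braunsteins, den Hollander and Mandjes \cite{BHM} proved a sample-path version for edges that switch independently at constant rates, and they posed the problem of allowing dependence between the edges.

Two later papers go beyond that model. In \cite{BHM2} the edges are coupled through vertex types that evolve autonomously. The sample-path LDP there has rate $o(n^2)$ and is inherited from the types. Bhamidi, Budhiraja and Ray \cite{BBR} keep the edges independent, but let the switching rates vary in space and time and diverge with $n$. For edges that interact directly, Garbe, Hladk\'y, \v{S}ileikis and Skerman \cite{GHSS} proved a law of large numbers for the class of \emph{flip processes}. We know of no sample-path LDP with rate $\binom n2$ for such dynamics. This paper supplies one, and shows that its validity can depend on features of the initial graph that the graphon limit does not see.

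\subsection{Graphs and graphons}\label{S1.2}

Let $\W$ be the set of symmetric measurable functions $[0,1]^2\to[0,1]$, modulo null sets. A graph $G$ on $[n]$ has the empirical graphon $h^G$, which is the indicator that $\lceil nx\rceil$ and $\lceil ny\rceil$ are adjacent. Let $\mathscr M$ be the group of measure-preserving bijections of $[0,1]$, modulo null sets. It acts on functions by $g^\sigma(x_1,\dots,x_k)=g(\sigma x_1,\dots,\sigma x_k)$. Put
\[
\cut{g}=\sup_{S,S'\subseteq[0,1]}\Big|\int_{S\times S'}g\Big|,\qquad
\delta_\square(f,g)=\inf_{\sigma\in\mathscr M}\cut{f-g^\sigma}.
\]
Identifying graphons at $\delta_\square$-distance zero gives the space $\tilde\W$.

Fix $T>0$, and let $D$ be the set of c\`adl\`ag paths $[0,T]\to(\W,\cut{\cdot})$. For $h,g\in D$ put
\begin{equation}\label{dT}
d_T(h,g)=\sup_{t\in[0,T]}\cut{h_t-g_t},\qquad
\delta_T(h,g)=\inf_{\sigma\in\mathscr M}d_T(h,g^\sigma).
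\end{equation}
The same $\sigma$ is used at all times. Let $(\tilde D,\delta_T)$ be the metric space obtained by identifying paths at distance zero, and write $\tilde h$ for the class of $h$.

We use three standard facts about graphons.
\begin{itemize}
\item[(G1)] For every $\varepsilon>0$ there is a $q$ such that each $g\in\W$ admits a partition of $[0,1]$ into at most $q$ classes with the following property: for every refinement $\mathcal P$, the block average $g_{\mathcal P}$ satisfies $\cut{g-g_{\mathcal P}}\le\varepsilon$. If $g=h^G$, then the classes can be taken to be unions of vertex intervals \cite[Sections 9.1--9.2]{L}.
\item[(G2)] If $G_n$ has $n$ vertices and $\delta_\square(h^{G_n},u)\to0$, then the vertices can be relabelled so that $\cut{h^{G_n}-u}\to0$ \cite[Theorem 11.59]{L}.
\item[(G3)] Take independent uniform $x_1,\dots,x_n\in[0,1]$, and join $v,v'$ independently with probability $u(x_v,x_{v'})$. The resulting graph converges to $u$ in $\delta_\square$, in probability \cite[Lemma 10.16]{L}.
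\end{itemize}

\subsection{Dynamics with interacting edges}\label{S1.3}

Fix $k\ge2$, and put $m=\binom k2$ and $N=n^2/2$. A \emph{reaction} is a pair $r=(F_r,F'_r)$ of distinct graphs on $[k]$. A \emph{rule} is a non-empty set $\cR$ of reactions, and we write $R=|\cR|$. For a pair $e\subseteq[k]$, let $s_{r,e}=1_{\{e\in F'_r\}}-1_{\{e\in F_r\}}$.

The Markov process $(G_n(t))_{t\in[0,T]}$ starts from a given graph $G_n(0)$ on $[n]$. Suppose that the current graph is $G$, and that an ordered $k$-tuple $v$ of distinct vertices induces $F_r$. Then this copy of $F_r$ is replaced by $F'_r$ at rate
\[
Nn^{-k}\,c^n_r(G,v).
\]
Write $f_{n,t}=h^{G_n(t)}$ and $f_n=(f_{n,t})_{t\in[0,T]}$. Throughout we assume that there are $\kappa\ge1$ and maps $c_r\colon\W\to L^1([0,1]^k)$ such that:
\begin{itemize}
\item[(C1)] $c^n_r(G,v)$ and $c_r(h)$ take values in $[1/\kappa,\kappa]$.
\item[(C2)] $c^n_r$ is invariant under simultaneous relabelling of $G$ and $v$, and $c_r(h^\sigma)=c_r(h)^\sigma$.
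\item[(C3)] $c_r$ is continuous from $\cut{\cdot}$ to $L^1$, and $\max_G\|c^n_r(G,\lceil n\,\cdot\,\rceil)-c_r(h^G)\|_1\to0$, where tuples with a repeated vertex are ignored.
\end{itemize}
The rule is arbitrary. The dynamics may therefore be irreversible, may have conservation laws, and may have absorbing states.

\subsection{Main theorems}\label{S1.4}

\subsubsection{Rate function}

For $x\in[0,1]^k$ and $e=\{i,j\}$, write $x_e=(x_i,x_j)$. Define
\[
p_r(h)(x)=\prod_{e\in F_r}h(x_e)\prod_{e\notin F_r}\big(1-h(x_e)\big),\qquad \rho_r(h)=c_r(h)\,p_r(h).
\]
Let $Z=[0,T]\times\cR\times[0,1]^k$, with the product of Lebesgue and counting measure. For $h\in D$ we view $p(h)$, $c(h)$ and $\rho(h)$ as functions on $Z$. (They are weakly measurable in $t$, and so have jointly measurable versions.)

A \emph{flux} is a non-negative $J\in L^1(Z)$. For a function $\varphi$ on $[0,1]^k$, let $\pi_e\varphi$ be the function on $[0,1]^2$ obtained by integrating out the coordinates outside $e$ and symmetrising. Put
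\[
\dv J_t=\sum_{r,e}s_{r,e}\,\pi_eJ_{t,r},\qquad\text{so that}\qquad \|\dv J_t\|_1\le m\|J_t\|_1 .
\]
A pair $(h,J)$ with $h\in D$ is \emph{admissible} if $h_t=h_0+\int_0^t\dv J_s\,\dd s$ for all $t$. Define
\begin{equation}\label{Idef}
\cA(h,J)=\int_Z\Psi\big(J\mid\rho(h)\big),\qquad I(h)=\inf\{\cA(h,J)\colon (h,J)\text{ admissible}\},
\end{equation}
where $\inf\emptyset=\infty$ and, for $j,\rho\ge0$,
\begin{equation}\label{Psi}
\Psi(j\mid\rho)=\sup_{\beta\in\mathbb R}\big[\beta j-(\ee^\beta-1)\rho\big]=j\log\frac j\rho-j+\rho .
\end{equation}
We will see that $I(h)$ depends only on $\tilde h$. For $u\in\W$, put $\tilde I_u(\tilde h)=I(h)$ if $\delta_\square(h_0,u)=0$, and $\tilde I_u(\tilde h)=\infty$ otherwise.

\subsubsection{Sample-path LDP}

Let $(z_t)_{t\geq0}$ solve $\dot z=\dv p(z)$ with $z_0=u$ (see Lemma~\ref{flow}). This is the typical trajectory when all $c_r\equiv1$. Consider the two conditions:
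\begin{itemize}
\item[(A)] $\eta\le z_1\le1-\eta$ for some $\eta>0$.
\item[(B)] All $F_r$ are complete, or all $F_r$ are empty.
\end{itemize}
Call the rule \emph{flexible} if for every graph $F$ on $[k]$ there is an $r\in\cR$ with $F_r=F$ and $s_{r,\{1,2\}}\ne0$.

\begin{theorem}{\bf [Sample-path LDP]}\label{main}
Suppose that $\delta_\square(f_{n,0},u)\to0$. Then $\tilde I_u$ is a good rate function on $(\tilde D,\delta_T)$, and
\begin{equation}\label{UB}
\limsup_{n\to\infty}\frac1{\binom n2}\log\PP(\tilde f_n\in\mathcal C)\le-\inf_{\mathcal C}\tilde I_u\qquad\forall\,\mathcal C\subseteq\tilde D\text{ closed}.
\end{equation}
If {\rm(A)} or {\rm(B)} holds, then also
\begin{equation}\label{LB}
\liminf_{n\to\infty}\frac1{\binom n2}\log\PP(\tilde f_n\in\mathcal O)\ge-\inf_{\mathcal O}\tilde I_u\qquad\forall\,\mathcal O\subseteq\tilde D\text{ open}.
\end{equation}
Condition {\rm(A)} holds for every rule if $u$ is bounded away from $0$ and $1$. It holds for every $u$ if the rule is flexible.
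\end{theorem}

Since $\tilde D$ is not separable, we use outer probability in \eqref{UB} and inner probability in \eqref{LB}.

\subsubsection{Degenerate initial graphons}

One would like \eqref{LB} to hold with no condition at all. The next two theorems show that this is true up to a negligible change of the initial graph, and false without such a change.

\begin{theorem}{\bf [Unconditional LDP]}\label{edit}
Let the rule and $u\in\W$ be arbitrary, and suppose that $\delta_\square(h^{G_n},u)\to0$. There are graphs $G'_n$, differing from $G_n$ in $o(n^2)$ edges, such that the process started from $G'_n$ satisfies both \eqref{UB} and \eqref{LB}.
\end{theorem}

\begin{theorem}{\bf [Failure of the LDP]}\label{fail}
For every $T>0$ there are a rule consisting of one reaction, with $c^n_r\equiv1$, and a graphon $0<u\le\frac12$ with $\log u\in L^1$, such that:
\begin{itemize}
\item[(i)] For some initial graphs converging to $u$ there is an open set $\mathcal O$ with $\inf_{\mathcal O}\tilde I_u<\infty$ and $\PP(\tilde f_n\in\mathcal O)=0$ for all large $n$.
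\item[(ii)] For some other initial graphs converging to $u$, the LDP with rate $\binom n2$ does not hold with any rate function.
\end{itemize}
\end{theorem}

\subsection{Discussion}\label{S1.5}

The model of \cite{BHM} is the case $k=2$ with both reactions present and constant rates. Theorem~\ref{main} is stronger even in that case. The LDP of \cite{BHM} concerns the path $(\tilde f_{n,t})_{t\in[0,T]}$ in $\tilde\W$, which allows a new relabelling at each time. It follows from Theorem~\ref{main} by contraction, because $\sup_t\delta_\square(h_t,g_t)\le\delta_T(h,g)$. Information is lost in this contraction. For instance, $h_t(x,y)=\frac12+\frac14\cos(2\pi x+2\pi y+t)$ is constant as a path in $\tilde\W$, but is at positive $\delta_T$-distance from every constant path. For independent edges in equilibrium observed at finitely many times, an LDP with a common relabelling also follows from the work of Dionigi and Zucal \cite{DZ}.

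The entropic action \eqref{Idef}, exponential tilting, and the device of mixing a path with an interior point are familiar from systems with finitely many species \cite{DRW,PR}. The main new difficulty is to approximate a path of finite action by paths with a bounded tilt and the same starting point. Truncating the flux does not work in general, because the resulting path may leave $[0,1]$. Lemma~\ref{interior} overcomes this by using the fact that the same reactions are available on all $k$-tuples.

A rule can fail to satisfy \eqref{LB} for a simple reason. If paths of length two are closed into triangles, then the empty graph never moves, although $h_t\equiv t/2T$ has finite action. This boundary effect is known for autocatalytic reactions \cite{AAPR}. Theorem~\ref{fail} exhibits a different obstruction. Its graphon has $\log u,\log(1-u)\in L^1$, which is enough for the static LDP \cite{M}, and every reaction is available everywhere. The LDP fails because a path of finite action can violate an unbounded conservation law. Heydecker \cite{H} found a related phenomenon, involving the energy, in Kac's model.

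Conditions (A) and (B) are sufficient conditions. We do not characterise the pairs $(\cR,u)$ for which \eqref{LB} holds along every approximating sequence.

\subsection{Outline}

Section~\ref{S2} gives two applications. Theorem~\ref{main} is proved in Section~\ref{S3}, Theorems~\ref{edit} and~\ref{fail} in Section~\ref{S4}, and the applications in Section~\ref{S5}.

\section{Applications}\label{S2}

\subsection{Application 1: single-edge switching}

Let $k=2$, with both reactions present. A pair $ij$ switches on at rate $\lambda^n(G,ij)$ and off at rate $\mu^n(G,ij)$. Assume (C1)--(C3), with symmetric limits $\lambda(h)$ and $\mu(h)$.

The main example is the Glauber dynamics of an exponential random graph. Let $\mathcal H=\sum_a\beta_a\,t(H_a,\cdot)$ be a finite linear combination of homomorphism densities of simple graphs, and put
\begin{equation}\label{glauber}
\lambda^n=1-\mu^n=\frac1{1+\ee^{-\Delta^n}},\qquad \Delta^n(G,ij)=N\big[\mathcal H(h^{G+ij})-\mathcal H(h^{G-ij})\big].
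\end{equation}
This dynamics is reversible for the weights $\exp(N\mathcal H(h^G))$.

\begin{corollary}{\bf [Dependent switching]}\label{single}
For every $u\in\W$ the LDP of Theorem~\ref{main} holds, with
\begin{equation}\label{Isingle}
I(h)=\int_0^T\dd t\int_{[0,1]^2}\sup_{\beta\in\mathbb R}\Big[\beta\dot h_t-\lambda(h_t)(1-h_t)(\ee^\beta-1)-\mu(h_t)h_t(\ee^{-\beta}-1)\Big]
\end{equation}
if $h_t=h_0+\int_0^t\dot h_s\,\dd s$ with $\dot h$ integrable, and $I(h)=\infty$ otherwise. This applies to \eqref{glauber} for all real $\beta_a$, with $\lambda=1-\mu=(1+\ee^{-\Delta})^{-1}$ and
\[
\Delta(h)=\sum_a\beta_a\sum_{e\in H_a}\pi_e\prod_{e'\in H_a\setminus\{e\}}h(x_{e'}).
\]
\end{corollary}

For constant $\lambda,\mu$, \eqref{Isingle} is the action integral of \cite{BHM}. (The arXiv version of that paper has a prefactor $\frac12$. It has to be dropped when the integral runs over the whole square, in agreement with the two-point rate function given there.)

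\subsection{Application 2: flip processes}

Constant $c_r$ give the flip processes of \cite{GHSS}, run in continuous time. Theorem~\ref{main} covers all of them, as well as the degree-preserving switch chain, when $u$ is bounded away from $0$ and $1$. It covers the complementing process, which is flexible, for every $u$. By (B) it also covers, for every $u$, the \emph{triangle removal process}, whose only reaction is $(K_3,\emptyset)$, with $c^n_r\equiv1$.

Started from $K_n$, the triangle removal process typically stays close to a constant graphon \cite{GHSS}. Conditioning it to retain many edges destroys this property when $T$ is large.

\begin{proposition}{\bf [Symmetry breaking]}\label{tri}
There is a $C<\infty$ such that, for triangle removal started from $K_n$, every $T\ge1$ and all large $n$,
\[
\PP\Big(t(K_3,f_{n,T})\ge C/T\ \Big|\ \textstyle\int f_{n,T}\ge\frac13\Big)\le\ee^{-N}.
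\]
\end{proposition}

\section{Proof of the sample-path LDP}\label{S3}

After some preliminaries we treat the rate function (Section~\ref{S3.2}), the upper bound (Section~\ref{S3.3}) and the lower bound (Sections~\ref{S3.4}--\ref{S3.5}). Since $N\sim\binom n2$, we normalise by $N$.

\subsection{Preliminaries}

For $f,g\in\W$ and any product $B$ of $k$ measurable subsets of $[0,1]$,
\begin{equation}\label{count}
\Big|\int_B\big(p_r(f)-p_r(g)\big)\Big|\le m\cut{f-g},\qquad \|p_r(f)-p_r(g)\|_1\le m\|f-g\|_1 .
\end{equation}
Indeed, replace $f$ by $g$ in one factor at a time. With the other variables fixed, each of the $m$ resulting terms has the form $\pm(f-g)(x_i,x_j)a(x_i)b(x_j)$ with $0\le a,b\le1$. The indicators of the sets $B$ span a dense subspace of $L^1$, so $p_r$ is continuous from the cut norm to the weak-$*$ topology of $L^\infty$. By (C3) and dominated convergence, $h\mapsto\int_Z\chi\,\rho(h)$ is therefore continuous on $(D,d_T)$ for every bounded measurable $\chi$.

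Call $\theta\colon Z\to[0,M]$ \emph{simple} if, for each $r$, it is a finite linear combination of indicators of products of intervals. For simple $\theta$, \eqref{count} gives
\begin{equation}\label{lip}
\cut{\dv(\theta_tp(f))-\dv(\theta_tp(g))}\le C_\theta\cut{f-g}.
\end{equation}

\begin{lemma}\label{flow}
For simple $\theta$, the equation $\dot g=\dv(\theta p(g))$ with $g_0=u$ has a unique solution in $\W$, and it depends continuously on $u$ in the cut norm. Condition {\rm(A)} depends only on the class of $u$ in $\tilde\W$, and it holds in the two cases named in Theorem~\ref{main}.
\end{lemma}

\begin{proof}
Taking the factor $g(x_e)$ or $1-g(x_e)$ out of each term, we write the equation as
\[
\dot g=(1-g)\,b^+_t(g)-g\,b^-_t(g),\qquad 0\le b^\pm_t\le mRM\ \text{ on }\W .
\]
Replace $g$ by $(g\vee0)\wedge1$ inside $b^\pm_t$. The resulting vector field on $L^\infty$ is locally Lipschitz, of linear growth and piecewise constant in time, so it has a global solution. Reading the equation as a linear one at each $(x,y)$, we get $g_t\ge\ee^{-mRMt}u$ and $1-g_t\ge\ee^{-mRMt}(1-u)$. Hence $g_t\in\W$. Uniqueness and continuity follow from \eqref{lip} and Gronwall's inequality.

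Take $\theta\equiv1$. The two lower bounds give (A) when $u$ is bounded away from $0$ and $1$. If the rule is flexible, then $b^\pm\ge1$, because the products over the pairs $e\ne\{1,2\}$ sum to $1$ over all configurations of these pairs. Then $w=z$ and $w=1-z$ both satisfy $\dot w\ge1-(1+mR)w$, which gives (A). Finally, $u\mapsto z_1$ is continuous and commutes with relabelling, and the set $\{w\colon\eta\le w\le1-\eta\}$ is closed in the cut norm. So (A) passes to every graphon at $\delta_\square$-distance zero from $u$.
\end{proof}

The next lemma adapts the compactness argument of Lov\'asz and Szegedy \cite{LS} to paths.

\begin{lemma}\label{compact}
Let $h^i\in D$ satisfy $\lim_{s\downarrow0}\limsup_{i}\sup_{|t-t'|\le s}\cut{h^i_t-h^i_{t'}}=0$. Then there are $\sigma_i\in\mathscr M$ and a continuous $h\in D$ such that $d_T((h^i)^{\sigma_i},h)\to0$ along a subsequence. If $h^i$ is a path of empirical graphons on $n_i$ vertices, then $\sigma_i$ can be taken to be a permutation of the vertices.
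\end{lemma}

\begin{proof}
Enumerate the rational multiples of $T$ in $[0,T]$ as $t_1,t_2,\dots$ By (G1), for each $i$ there are successively finer partitions $\mathcal P^i_1,\mathcal P^i_2,\dots$ with
\[
\cut{h^i_{t_j}-(h^i_{t_j})_{\mathcal P^i_\ell}}\le1/\ell,\qquad j\le\ell .
\]
Allowing empty classes, we may assume that at stage $\ell$ each class is split into a number of parts that depends only on $\ell$. Choose $\sigma_i$ so that the classes of $\mathcal P^i_1,\dots,\mathcal P^i_i$ become intervals, in lexicographic order. For empirical graphons a vertex permutation does this.

Pass to a subsequence along which all endpoints and all block averages converge. The relabelled block graphons then converge in $L^1$ for each $j$ and $\ell$. Hence $((h^i_{t_j})^{\sigma_i})_i$ is Cauchy in the cut norm for each $j$. By the hypothesis, $((h^i)^{\sigma_i})_i$ is Cauchy for $d_T$. The space $(\W,\cut\cdot)$ is complete, since $\W$ is weak-$*$ compact and the cut norm is weak-$*$ lower semi-continuous. So a uniform limit exists, and it is continuous by the hypothesis.
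\end{proof}

\subsection{Lower semi-continuity}\label{S3.2}

Let $\phi\in C^1([0,T]\times[0,1]^2)$ be symmetric in space, and put $\nabla\phi(t,r,x)=\sum_es_{r,e}\phi_t(x_e)$. Write $\langle f,g\rangle=\int_{[0,1]^2}fg$. For $\psi\in C(Z)$, $h\in D$ and a finite measure $\nu$ on $Z$, define
\begin{align*}
\Lambda_{\phi,\psi}(h,\nu)={}&\langle\phi_T,h_T\rangle-\langle\phi_0,h_0\rangle-\int_0^T\langle\partial_t\phi_t,h_t\rangle\,\dd t-\int_Z\nabla\phi\,\dd\nu\\
&+\int_Z\psi\,\dd\nu-\int_Z(\ee^\psi-1)\rho(h).
\end{align*}
This is jointly continuous for $d_T$ and the weak topology on measures. Moreover,
\begin{equation}\label{dual}
\sup_{\phi,\psi}\Lambda_{\phi,\psi}(h,\nu)=
\begin{cases}\cA(h,J),&\text{if $\nu$ has a density $J$ and $(h,J)$ is admissible},\\ \infty,&\text{otherwise.}\end{cases}
\end{equation}
To see this, note that the supremum over $\psi$ of the second line is unchanged if we allow all bounded measurable $\psi$. It is thus infinite unless $\nu$ has a density $J$, and then it equals $\int\Psi(J\mid\rho(h))$ by \eqref{Psi}. The first line is linear in $\phi$. Since $\langle\phi_t,\dv J_t\rangle=\sum_r\int J_{t,r}\nabla\phi$ and $h$ is right-continuous, it vanishes for all $\phi$ exactly when $(h,J)$ is admissible.

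\begin{lemma}\label{good}
$I$ is lower semi-continuous on $D$, and $I(h)$ depends only on $\tilde h$. The level sets of $\tilde I_u$ are compact.
\end{lemma}

\begin{proof}
By \eqref{Psi}, an admissible pair satisfies, for all $\beta>0$ and $s<t$,
\begin{equation}\label{modulus}
\frac1m\|h_t-h_s\|_1\le\int_s^t\|J_{s'}\|_1\,\dd s'\le\frac{\cA(h,J)+\ee^\beta\kappa R\,(t-s)}\beta .
\end{equation}
Suppose that $h^i\to h$ and that $(h^i,J^i)$ is admissible with $\cA(h^i,J^i)\le a$. The measures $J^i$ have bounded mass, so they have a weak limit point $\nu$. By continuity, $\Lambda_{\phi,\psi}(h,\nu)\le a$ for all $\phi,\psi$. Hence $I(h)\le a$ by \eqref{dual}, which proves lower semi-continuity.

By (C2), $I(g^\sigma)=I(g)$. If $\delta_T(h,g)=0$, then $h$ is a limit of relabellings of $g$, so $I(h)\le I(g)$. Equality follows by symmetry. By \eqref{modulus} the level sets of $I$ are equicontinuous, and so Lemma~\ref{compact} and lower semi-continuity give compactness.
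\end{proof}

\subsection{Upper bound}\label{S3.3}

Write $\PP^G$ for the law of the process started from $G$. The total jump rate is at most $N\kappa R$, and each jump changes $f_n$ by at most $m/N$ in $L^1$.

\begin{lemma}\label{local}
If $h\in D$ and $a<I(h)$, then there is an $\varepsilon>0$ such that
\[
\limsup_{n\to\infty}N^{-1}\log\max_G\PP^G\big(d_T(f_n,h)<\varepsilon\big)\le-a .
\]
\end{lemma}

\begin{proof}
Let $\nu_n$ put mass $1/N$ at $(t,r,v/n)$ whenever reaction $r$ occurs on the tuple $v$ at time $t$. Let $\bar\nu_n$ be its compensator. The variable $N\nu_n(Z)$ is stochastically dominated by a Poisson variable with mean $N\kappa RT$. So we can fix $M$ with $\PP^G(\nu_n(Z)>M)\le\ee^{-aN}$.

A jump at $(t,r,v)$ changes $\langle\phi_t,f_{n,t}\rangle$ by $N^{-1}[\nabla\phi(t,r,v/n)+O(1/n)]$. Together with (C3), this shows that on the event $\{\nu_n(Z)\le M\}$,
\[
\Lambda_{\phi,\psi}(f_n,\nu_n)=\int\psi\,\dd\nu_n-\int(\ee^\psi-1)\,\dd\bar\nu_n+o(1),
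\]
where $o(1)$ is uniform in $G$ and in the realisation. The exponential of $N$ times the main term has mean $1$. Therefore
\begin{equation}\label{cheb}
\PP^G\big(\Lambda_{\phi,\psi}(f_n,\nu_n)>a,\ \nu_n(Z)\le M\big)\le\ee^{-N(a-o(1))}.
\end{equation}
By \eqref{dual}, for each $\nu$ there are $\phi,\psi$ with $\Lambda_{\phi,\psi}>a$ on a neighbourhood of $(h,\nu)$. The measures of mass at most $M$ form a compact set. Hence, for small $\varepsilon$, the event $\{d_T(f_n,h)<\varepsilon,\ \nu_n(Z)\le M\}$ is covered by a fixed finite number of events of the form \eqref{cheb}.
\end{proof}

\begin{proof}[Proof of \eqref{UB}]
Let $0<a<\inf_{\mathcal C}\tilde I_u$. Let $\mathcal C^*$ be the set of continuous $h\in D$ with $\tilde h\in\mathcal C$ and $\delta_\square(h_0,u)=0$. This set is separable. So it is covered by countably many open $d_T$-balls $B_1,B_2,\dots$, each satisfying the bound of Lemma~\ref{local}.

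For $\ell\in\mathbb N$, choose $q_\ell$ so large that, for all $n$, a Poisson variable with mean $N\kappa RT/q_\ell$ exceeds $N/\ell$ with probability at most $\ee^{-aN}$. Let $\mathcal K_L$ be the set of paths that, for every $\ell\le L$, oscillate by at most $m/\ell$ in the cut norm on each of the $q_\ell$ equal closed subintervals of $[0,T]$. Then
\[
\PP(f_n\notin\mathcal K_L)\le(q_1+\dots+q_L)\,\ee^{-aN}.
\]

We claim that there is an $L$ with the following property. If $n\ge L$ and $f\in\mathcal K_L$ is a path of $n$-vertex empirical graphons with $f_0=f_{n,0}$ and $\tilde f\in\mathcal C$, then some vertex permutation maps $f$ into $B_1\cup\dots\cup B_L$. If not, take a counterexample for each $L$. By Lemma~\ref{compact}, a subsequence of these converges, after vertex permutations, to a continuous path. That path lies in $\mathcal C^*$, and hence in some open ball $B_i$. This is a contradiction.

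By (C2), the permuted process is the process started from the permuted graph. Thus, for $n\ge L$,
\[
\PP(\tilde f_n\in\mathcal C)\le\PP(f_n\notin\mathcal K_L)+n!\sum_{i\le L}\max_G\PP^G(f_n\in B_i).
\]
Since $\log n!=o(N)$, this proves \eqref{UB}.
\end{proof}

\subsection{Lower bound for tame paths}\label{S3.4}

Call an admissible pair $(g,K)$ \emph{tame} if $K\le Mp(g)$ for some $M<\infty$.

\begin{lemma}\label{tilt}
If $(g,K)$ is tame and $\cut{f_{n,0}-g_0}\to0$, then for every $\varepsilon>0$,
\[
\liminf_{n\to\infty}N^{-1}\log\PP\big(d_T(f_n,g)<\varepsilon\big)\ge-\cA(g,K).
\]
\end{lemma}

\begin{proof}
The proof has 3 steps. Step 2 is an inhomogeneous version of the law of large numbers in \cite{GHSS}.

\step{1} Write $K=\theta p(g)$ with $0\le\theta\le M$. Take simple $\theta^i\colon Z\to[0,M]$ converging to $\theta$ in $L^1$, and let $g^i$ be the corresponding solutions from Lemma~\ref{flow}, started at $g_0$. By \eqref{count},
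\[
\|g^i_t-g_t\|_1\le m\|\theta^i-\theta\|_1+m^2RM\int_0^t\|g^i_s-g_s\|_1\,\dd s .
\]
So $\sup_t\|g^i_t-g_t\|_1\to0$. By bounded convergence,
\[
\cA\big(g^i,\theta^ip(g^i)\big)=\int_Zp(g^i)\,\Psi\big(\theta^i\mid c(g^i)\big)\to\cA(g,K).
\]
We may therefore assume that $\theta$ is simple.

\step{2} Let $\QQ_n$ be the law of the process, with its jumps marked by $(r,v)$, when $c^n_r(G,v)$ is replaced by $\theta(t,r,v/n)$. Under $\QQ_n$,
\[
f_{n,t}=f_{n,0}+\int_0^t\dv\big(\theta_sp(f_{n,s})\big)\,\dd s+X_t+O(1/n).
\]
Here the error is uniform in $L^1$, and $X$ is a martingale with values in the functions that are constant on the $n^2$ cells. If $S,S'$ are unions of vertex intervals, then $\int_{S\times S'}X_t$ is a compensated jump process with jumps of size at most $m/N$, occurring at rate at most $NRM$. Apply Doob's inequality to its exponential martingale. For each $\varepsilon'>0$ we get a $b>0$ such that its absolute value exceeds $\varepsilon'$ during $[0,T]$ with probability at most $2\ee^{-bN}$. There are $4^n$ choices of $(S,S')$, and one of them attains the cut norm of $X_t$. Hence $\sup_t\cut{X_t}\to0$ in probability. By \eqref{lip} and Gronwall's inequality, $d_T(f_n,g)\to0$ in $\QQ_n$-probability.

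\step{3} Let $\PP_n$ be the law of the original marked process. By (C1), $\QQ_n\ll\PP_n$. The Girsanov formula for jump processes and (C3) give the relative entropy
\[
N^{-1}H(\QQ_n\mid\PP_n)=\mathbb E_{\QQ_n}\int_Zp(f_n)\,\Psi\big(\theta\mid c(f_n)\big)+o(1).
\]
The integral is a bounded continuous function of $f_n\in D$, because $p$ is weak-$*$ continuous and $c$ is $L^1$-continuous. By Step 2, the right-hand side tends to $\cA(g,K)$. Now apply the entropy inequality
\[
\log\PP_n(\mathcal E)\ge-\frac{H(\QQ_n\mid\PP_n)+\log2}{\QQ_n(\mathcal E)}
\]
to the event $\mathcal E=\{d_T(f_n,g)<\varepsilon\}$.
\end{proof}

\subsection{Approximation by tame paths}\label{S3.5}

We use the elementary bounds
\begin{equation}\label{elem}
j\log^+(j/\rho)-j\le\Psi(j\mid\rho)\le j\log^+(j/\rho)+\rho .
\end{equation}

\begin{lemma}\label{conv}
Let $(h,J)$ and $(h^i,J^i)$ be admissible, with $\cA(h,J)<\infty$, $\sup_t\|h^i_t-h_t\|_1\to0$ and $\|J^i-J\|_1\to0$. Then $\cA(h^i,J^i)\to\cA(h,J)$, provided that for some $C<\infty$ one of the following holds:
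\begin{itemize}
\item[(a)] $J^i\le J$ and $p(h^i)\ge p(h)/C$.
\item[(b)] $p(h^i)\ge1/C$ and the functions $J^i\log^+J^i$ are uniformly integrable.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\rho(h^i)\to\rho(h)$ in measure. The function $\Psi$ is continuous where $\rho>0$. The set $\{\rho(h)=0\}$ is null in case (b), while in case (a) we have $J^i=J=0$ on it. So the integrands converge in measure. They are uniformly integrable by \eqref{elem}. In case (a) they are dominated by $J\log^+(C\kappa^2J/\rho(h))+\kappa$.
\end{proof}

In particular, for any $w\in\W$ the pair $((1-\varepsilon)h+\varepsilon w,(1-\varepsilon)J)$ is admissible, and (a) gives
\begin{equation}\label{mix}
\cA\big((1-\varepsilon)h+\varepsilon w,(1-\varepsilon)J\big)\to\cA(h,J),\qquad\varepsilon\downarrow0 .
\end{equation}

Say that $(h,J)$ is \emph{approximable} if for every $\varepsilon>0$ there is a tame pair $(g,K)$ with
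\[
g_0=h_0,\qquad\sup_t\|g_t-h_t\|_1<\varepsilon,\qquad\cA(g,K)<\cA(h,J)+\varepsilon .
\]
Twice below we place a short tame piece in front of a tame pair, and then restrict the result to $[0,T]$. This preserves tameness, and increases the action by at most the action of the piece. Since $h$ is uniformly continuous in $L^1$, the effect on the distance to $h$ vanishes when the duration and the $L^1$-diameter of the piece tend to zero.

\begin{lemma}\label{interior}
Let $(h,J)$ be admissible with finite action, and suppose that $\eta\le h\le1-\eta$ for some $\eta>0$. Then $(h,J)$ is approximable.
\end{lemma}

\begin{proof}
Suppose first that all $s_{r,e}\le0$, or that all $s_{r,e}\ge0$. The path started at $h_0$ with flux $J\wedge M$ lies pointwise between $h_0$ and $h_t$, and so takes values in $[\eta,1-\eta]$. It is therefore tame, and Lemma~\ref{conv}(a) applies as $M\to\infty$.

Otherwise there are $r_\pm$ and $e_\pm$ with $s_{r_\pm,e_\pm}=\pm1$. We first use these reactions to steer $h_0$ to nearly a block graphon, and then follow a block average of $J$. Fix a small $\gamma>0$. The rest of the proof has 4 steps.

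\step{1} \emph{A partition adapted to the rows of $h_0$.} Step functions are dense in the separable space $L^1([0,1])$. So there are finitely many step functions $\varphi_j$ and a set $V_0$ with $|V_0|\le\gamma$ such that, for each $x\in U:=[0,1]\setminus V_0$, the row $h_0(x,\cdot)$ is within $\gamma$ of some $\varphi_j$ in $L^1$. Split $U$ into finitely many sets $V_1,\dots,V_q$ of diameter at most $\gamma$, on each of which all the $\varphi_j$ are constant and the same index $j$ works. Move classes of measure zero into $V_0$. Define
\[
P\varphi=\sum_{i=1}^q\frac{1_{V_i}}{|V_i|}\int_{V_i}\varphi,\qquad \xi=P^{\otimes2}h_0-1_{U\times U}\,h_0 .
\]
For $x\in V_i$, the average over $V_i$ of the rows is within $\gamma$ of $\varphi_j$. Also $P$ is a contraction and $P\varphi_j=1_U\varphi_j$. Since the rows of $\xi$ vanish for $x\in V_0$, we get
\begin{equation}\label{rows}
\sup_x\|\xi(x,\cdot)\|_1\le2\gamma .
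\end{equation}

\step{2} \emph{Steering.} Let $\xi^\pm$ be the positive and negative parts of $\xi$. During a time $\gamma$, use the constant flux
\[
Y(r,x)=\gamma^{-1}\big[1_{\{r=r_+\}}\,\xi^+(x_{e_+})+1_{\{r=r_-\}}\,\xi^-(x_{e_-})\big].
\]
The pairs $e_\pm$ contribute $\xi^+-\xi^-=\xi$ to $\gamma\dv Y$. For $e\ne e_\pm$, the function $\pi_e[\xi^\pm(x_{e_\pm})]$ is an average of row integrals of $\xi^\pm$, and so is at most $2\gamma$ by \eqref{rows}. Therefore
\[
\gamma\dv Y=\xi+\zeta,\qquad\|\zeta\|_\infty\le4m\gamma .
\]
Both $h_0$ and $h_0+\xi$ take values in $[\eta,1-\eta]$. Hence for small $\gamma$ the path $h_0+t\dv Y$, $0\le t\le\gamma$, takes values in $[\eta/2,1-\eta/2]$. This piece is tame and has $L^1$-diameter $O(\gamma)$. Since $Y\le2/\gamma$ and $\gamma\|Y\|_1\le2\gamma$, its action is $O(\gamma\log(1/\gamma))$ by \eqref{elem}.

\step{3} \emph{Averaging the flux.} Put $Q\varphi=P\varphi+\int_{V_0}\varphi$. Thus $Q$ spreads the mass on $V_0$ uniformly over $[0,1]$. The operator $Q$ is positive and preserves integrals, so that $\pi_eQ^{\otimes k}=Q^{\otimes2}\pi_e$. Moreover,
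\begin{equation}\label{PQ}
\|Q^{\otimes2}w-P^{\otimes2}w\|_\infty\le2\gamma+\gamma^2\le3\gamma\qquad\text{if }|w|\le1 .
\end{equation}
Split $[0,T]$ into equal intervals of length at most $\gamma$. Let $\mathsf T$ average over these intervals in time and apply $Q^{\otimes k}$ in space, and put $J^\gamma=\mathsf TJ$. This flux is bounded. Started at the endpoint of Step 2, it produces the path
\[
h^\gamma_t=h_0+\xi+\zeta+Q^{\otimes2}(\bar h_t-h_0),
\]
where $\bar h$ is the polygonal interpolation of $h$ on the time grid. Now
\[
h_0+\xi+P^{\otimes2}(\bar h_t-h_0)=\begin{cases}P^{\otimes2}\bar h_t&\text{on }U\times U,\\ h_0&\text{elsewhere},\end{cases}
\]
and this function takes values in $[\eta,1-\eta]$. By \eqref{PQ}, $h^\gamma_t$ differs from it by at most $(4m+3)\gamma$ pointwise. So for small $\gamma$ the path $h^\gamma$ takes values in $[\eta/2,1-\eta/2]$, and $(h^\gamma,J^\gamma)$ is tame.

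\step{4} \emph{Convergence.} Let $\gamma\downarrow0$ along a sequence. The operators $\mathsf T$ are contractions of $L^1(Z)$. They converge to the identity on products of continuous functions, and hence strongly. Thus $J^\gamma\to J$ in $L^1$, and
\[
\sup_t\|h^\gamma_t-h_t\|_1\le\|\xi+\zeta\|_1+m\|J^\gamma-J\|_1\to0 .
\]
Let $\Phi(j)=j\log^+j$. This function is convex and vanishes at $0$, and $\Phi(J)\in L^1$ by \eqref{elem}. Since $\mathsf T1\le2^k$, Jensen's inequality gives $\Phi(2^{-k}J^\gamma)\le2^{-k}\mathsf T\Phi(J)$. Consequently,
\[
\Phi(J^\gamma)\le\mathsf T\Phi(J)+J^\gamma\,k\log2 .
\]
The right-hand side converges in $L^1$, so the left-hand side is uniformly integrable. By Lemma~\ref{conv}(b), $\cA(h^\gamma,J^\gamma)\to\cA(h,J)$. Placing the piece from Step 2 in front of $(h^\gamma,J^\gamma)$ completes the proof.
\end{proof}

\begin{lemma}\label{dense}
If {\rm(A)} or {\rm(B)} holds, then every admissible pair $(h,J)$ with finite action and $\delta_\square(h_0,u)=0$ is approximable.
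\end{lemma}

\begin{proof}
Suppose that (A) holds. By Lemma~\ref{flow}, it also holds for the trajectory $z$ started at $h_0$. The path $(1-\varepsilon)h+\varepsilon z_1$ takes values in $[\varepsilon\eta,1-\varepsilon\eta]$. By \eqref{mix} and Lemma~\ref{interior}, there are tame pairs started at $(1-\varepsilon)h_0+\varepsilon z_1$ that converge to $h$ uniformly in $L^1$ as $\varepsilon\downarrow0$, with action at most $\cA(h,J)+o(1)$. In front of them place the piece
\[
g_t=(1-\varepsilon)h_0+\varepsilon z_{t/\varepsilon},\qquad K_t=p(z_{t/\varepsilon}),\qquad0\le t\le\varepsilon .
\]
It is admissible and starts at $h_0$. It satisfies $K\le1$ and $K\le\varepsilon^{-m}p(g)$. So it is tame, has diameter at most $\varepsilon$, and has action $O(\varepsilon\log(1/\varepsilon))$.

Suppose that all $F_r$ are complete; the other case of (B) is symmetric. Then all $s_{r,e}\le0$ and $p$ is increasing. Hence $h_t\le h_0$, and $J=0$ almost everywhere on $\{p(h_0)=0\}$. Let $h^i$ be the path started at $h_0$ with flux
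\[
J^i=(1-1/i)\,J\,1_{\{J\le i,\ p(h_0)\ge1/i\}} .
\]
Then $h_0\ge h^i_t\ge(1-1/i)h_t+h_0/i\ge h_t$. Where $J^i>0$ we have $p(h^i)\ge i^{-m}p(h_0)\ge i^{-m-1}$, so $(h^i,J^i)$ is tame. Since $J^i\to J$ in $L^1$, Lemma~\ref{conv}(a) applies.
\end{proof}

\begin{proof}[Proof of \eqref{LB}]
Take $\tilde h\in\mathcal O$ with $\tilde I_u(\tilde h)<\infty$, and an admissible $(h,J)$ whose action is close to $I(h)$. By (G2), we can relabel $G_n(0)$ so that $\cut{f_{n,0}-h_0}\to0$. By (C2), this does not affect the distribution of $\tilde f_n$. Lemma~\ref{dense} gives a tame pair $(g,K)$ with $g_0=h_0$, $\tilde g\in\mathcal O$ and action close to $I(h)$. Apply Lemma~\ref{tilt}.
\end{proof}

Together with Lemmas~\ref{flow} and~\ref{good}, this proves Theorem~\ref{main}.

\section{Proofs: Degenerate initial graphons}\label{S4}

\subsection{Proof of Theorem~\ref{edit}}

For $j\ge3$ and any graphon or path $h$, write $h^{[j]}=(1-2/j)h+1/j$. Switch each pair of $G_n$ independently with probability $1/j$. By Hoeffding's inequality and a union bound over the $4^n$ pairs of vertex sets, there are outcomes $G^j_n$ that differ from $G_n$ in at most $n^2/j$ pairs and satisfy
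\[
\cut{h^{G^j_n}-(h^{G_n})^{[j]}}\to0,\qquad n\to\infty .
\]
Thus $G^j_n$ converges to $u^{[j]}$, which satisfies (A).

If $\tilde I_u(\tilde h)<\infty$, then $d_T(h^{[j]},h)\le1/j$ and $\delta_\square(h^{[j]}_0,u^{[j]})=0$. Also $\limsup_jI(h^{[j]})\le I(h)$, by \eqref{mix} with $w\equiv\frac12$. Paths of finite action are continuous, so the set $\{(\tilde h,I(h))\colon\tilde I_u(\tilde h)<\infty\}$ is separable. Choose paths $h^1,h^2,\dots$ that give a dense subset of it. By Theorem~\ref{main}, there are $n_3<n_4<\cdots$ such that
\[
N^{-1}\log\PP^{G^j_n}\big(\delta_T(f_n,h^i)<2/j\big)\ge-I\big((h^i)^{[j]}\big)-1/j,\qquad i\le j,\ n\ge n_j .
\]
Put $G'_n=G^j_n$ for $n_j\le n<n_{j+1}$. Then $G'_n$ differs from $G_n$ in $o(n^2)$ pairs, and so \eqref{UB} holds. For every open $\mathcal O$ that contains $\tilde h^i$, the left-hand side of \eqref{LB} is at least $-I(h^i)$. By density, \eqref{LB} follows. \qed

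\subsection{Proof of Theorem~\ref{fail}}

The vertices will have levels $0,1,2,\dots$ We design a reaction that can trade one edge at level $j$ for two edges at level $j-1$, but can never increase the total weight when such an edge has weight $2^j$. A summable flux can nevertheless bring in weight from infinity. The proof has 5 steps.

\step{1} \emph{The types.} Let $\Gamma$ be the following infinite graph. Take disjoint $5$-cycles $C_0,C_1,\dots$, and mark one vertex $o_j$ in each $C_j$. For $j\ge1$, join $o_j$ to all vertices of $C_{j-1}$. Every edge of $\Gamma$ lies in exactly one of the wheels with hub $o_j$ and rim $C_{j-1}$. The vertices of $C_j$ have level $\ell=j$, so the levels of adjacent vertices differ by at most $1$. For vertices $i,i'$ of $\Gamma$, possibly equal, put
\[
\omega(i,i')=\begin{cases}0,&ii'\in\Gamma,\\ 2^{\max\{\ell(i),\ell(i')\}},&ii'\notin\Gamma.\end{cases}
\]
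For $j\ge1$, the neighbourhood of $o_j$ induces the disjoint union of $C_{j-1}$ and a path. The neighbourhood of any other vertex induces a path.

\step{2} \emph{The reaction.} Take $k=53$, with vertices $a_1,a_2,b_1,b_2,b_3$ and $w^q_0,\dots,w^q_5$ for $q=1,\dots,8$. Let $F^q$ consist of the following $26$ edges:
\begin{itemize}
\item[$\circ$] the wheel with hub $w^q_0$ and rim $w^q_1,\dots,w^q_5$, in this cyclic order;
\item[$\circ$] all edges between $\{a_1,a_2\}$ and $\{w^q_1,\dots,w^q_5\}$;
\item[$\circ$] all edges between $\{b_1,b_2,b_3\}$ and $\{w^q_0,w^q_1\}$.
\end{itemize}
The only reaction replaces $F=\{a_1a_2\}\cup F^1\cup\dots\cup F^8$ by $F'=\{b_1b_2,b_1b_3\}$. We claim that for every map $\chi$ from $[k]$ to the vertices of $\Gamma$,
\begin{equation}\label{lyap}
\sum_{e\in F'}\omega(\chi(e))\le\sum_{e\in F}\omega(\chi(e)).
\end{equation}
Let $\ell^*$ be the largest level among $\chi(b_1),\chi(b_2),\chi(b_3)$. The left-hand side is at most $2^{\ell^*+1}$.

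Suppose that $\chi$ maps all edges of some $F^q$ to edges of $\Gamma$. The neighbourhood of $\chi(w^q_0)$ then contains a closed walk of length $5$. By Step 1, $\chi(w^q_0)=o_j$ for some $j\ge1$, and the rim is mapped onto $C_{j-1}$. The only vertex adjacent to all of $C_{j-1}$ is $o_j$, so $\chi(a_1)=\chi(a_2)=o_j$. The common neighbours of $o_j$ and $\chi(w^q_1)$ lie in $C_{j-1}$, so $\ell^*=j-1$. The edge $a_1a_2$ alone therefore contributes $2^{\ell^*+1}$ to the right-hand side.

Otherwise each $F^q$ has a \emph{bad} edge, that is, one not mapped to an edge of $\Gamma$. Let $b\in\{b_1,b_2,b_3\}$ attain the level $\ell^*$. If $bw^q_0$ is bad, then it has weight at least $2^{\ell^*}$. If it is not bad but some $w^q_0w^q_i$ is, then the latter has weight at least $2^{\ell^*-1}$. In the remaining case all $\chi(w^q_i)$ have level at least $\ell^*-2$. Every edge of $F^q$ contains some $w^q_i$, so a bad edge has weight at least $2^{\ell^*-2}$. The eight graphs $F^q$ are edge-disjoint, and so together they contribute at least $2^{\ell^*+1}$. This proves \eqref{lyap}.

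\step{3} \emph{The graphon.} Partition $[0,1)$ into intervals $V_i$, indexed by the vertices of $\Gamma$, of length $\alpha2^{-\ell(i)/2}$, where $\alpha\in(0,1)$ is the normalising constant. Put $\beta=\alpha^2/(832\,T)$ and $\eta=\beta T/5$. On $V_i\times V_{i'}$ let
\[
u=\begin{cases}\tfrac12,&ii'\in\Gamma,\\ \eta\,4^{-\max\{\ell(i),\ell(i')\}},&ii'\notin\Gamma.\end{cases}
\]
Then $0<u\le\frac12$ and $\log u\in L^1$. Viewing $\omega$ as a function on $[0,1]^2$, we have $\omega u\le\eta$. For $h\in D$, define
\[
\Xi(h)=\sup_{S\subseteq[0,1]}\int_{S\times S}(h_T-2h_0).
\]
This is invariant under relabelling and is $3$-Lipschitz. Hence $\mathcal O=\{\tilde h\colon\Xi(h)>3\eta\}$ is open in $\tilde D$.

\step{4} \emph{A path of finite action in $\mathcal O$.} For $j\ge1$, let $\chi_j$ send $a_1,a_2$ and all $w^q_0$ to $o_j$, and send $b_1,b_2,b_3$ to $o_{j-1}$. Let it send each rim $w^q_1,\dots,w^q_5$ around $C_{j-1}$, with $w^q_2\mapsto o_{j-1}$. Then all $208$ edges of the graphs $F^q$ are mapped to edges of the wheel with hub $o_j$. Let $B_j=\prod_{a\in[k]}V_{\chi_j(a)}$, and take the time-independent flux
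\[
J=\sum_{j\ge1}\beta\,2^{-j}\,\frac{1_{B_j}}{|B_j|}.
\]
The function $\dv J$ is constant on each block $V_i\times V_{i'}$, and behaves as follows.
\begin{itemize}
\item[$\circ$] On $V_{o_j}^2$ with $j\ge1$, its integral is $-\beta2^{-j}+2\beta2^{-j-1}=0$.
\item[$\circ$] On $V_{o_0}^2$, its integral is $\beta$.
\item[$\circ$] A block of the wheel with hub $o_j$ has area at least $\alpha^22^{-j}$. So there $0\ge\dv J\ge-208\beta/\alpha^2=-1/(4T)$.
\item[$\circ$] It vanishes on all other blocks.
\end{itemize}
Therefore $h_t=u+t\dv J$ satisfies $\frac14\le h_t\le\frac12$ on the blocks with $ii'\in\Gamma$, and $u\le h_t\le\frac12$ on the others. On $B_j$ we have $p(h_t)\ge4^{-m}\eta4^{-j}$, while $|B_j|\ge(\alpha2^{-j/2})^k$. So $\log^+(J/p(h_t))\le Cj$ on $B_j$, for a constant $C$. By \eqref{elem},
\[
\cA(h,J)\le T\Big(1+C\beta\sum_{j\ge1}j2^{-j}\Big)<\infty .
\]
Taking $S=V_{o_0}$ gives $\Xi(h)\ge\beta T-\eta=4\eta$. Thus $\tilde h\in\mathcal O$.

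\step{5} \emph{The initial graphs.} Sample $G_n$ from $u$ as in (G3), and give vertex $v$ the type $i(v)$ determined by $x_v\in V_{i(v)}$. For a graph $G$ on $[n]$, put
\[
W(G)=\frac2{n^2}\sum_{vv'\in G}\omega\big(i(v),i(v')\big).
\]
Since $\mathbb EW(G_n)\le\eta$, we have $W(G_n)\le2\eta$ with probability at least $\frac12$. Let $\Omega_n\subseteq[0,1]^2$ be the union of the cells $(v,v')$ with $i(v)i(v')\in\Gamma$. Given the types, these pairs are edges independently with probability $\frac12$. By Hoeffding's inequality and a union bound, $\cut{1_{\Omega_n}(h^{G_n}-\frac12)}\to0$ in probability. We can therefore fix outcomes $G_n$, together with their types, such that
\[
\delta_\square(h^{G_n},u)\to0,\qquad\cut{1_{\Omega_n}(h^{G_n}-\tfrac12)}\to0,\qquad W(G_n)\le2\eta\ \text{ for large }n .
\]
Start the process from $G_n$. By \eqref{lyap}, $W$ never increases. Every edge outside $\Omega_n$ has weight at least $1$. Hence, for every realisation and uniformly in $S$,
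\[
\int_{S\times S}f_{n,T}\le|(S\times S)\cap\Omega_n|+2\eta\le2\int_{S\times S}f_{n,0}+2\eta+o(1).
\]
So $\Xi(f_n)\le3\eta$ for large $n$, which proves (i).

For (ii), start from $G_n$ when $n$ is even, and from the graph $G'_n$ of Theorem~\ref{edit} when $n$ is odd. Suppose that an LDP holds. Its lower bound, along even $n$, forces the rate function to be infinite on $\mathcal O$. Its upper bound then makes a closed ball around $\tilde h$ inside $\mathcal O$ superexponentially unlikely. This contradicts \eqref{LB} along odd $n$, because $I(h)<\infty$. \qed

\section{Proofs: Applications}\label{S5}

\noindent{\bf Proof of Corollary~\ref{single}.}
The rule is flexible, so Theorem~\ref{main} applies. By convexity, symmetrising the two components $J_\pm$ of a flux does not increase the action. Admissibility then reads $J_+-J_-=\dot h$. For $A,B\ge0$ and $b\in\mathbb R$,
\[
\min_{j_+-j_-=b}\big[\Psi(j_+\mid A)+\Psi(j_-\mid B)\big]=\sup_{\beta\in\mathbb R}\big[\beta b-A(\ee^\beta-1)-B(\ee^{-\beta}-1)\big],
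\]
and the minimum over $j_\pm\geq0$ is attained at $j_\pm=\frac12(\sqrt{b^2+4AB}\pm b)$. Minimising pointwise, with $A=\lambda(h)(1-h)$, $B=\mu(h)h$ and $b=\dot h$, gives \eqref{Isingle}.

For \eqref{glauber}, count the homomorphisms that use the pair $ij$. Non-injective maps contribute $O(1/n)$, so $\Delta^n(G,ij)=\Delta(h^G)+O(1/n)$ on the cell $ij$, uniformly in $G$. Since $\Delta$ is bounded and commutes with relabelling, it only remains to show that $\|\Delta(f)-\Delta(g)\|_1\le C\cut{f-g}$.

Telescope each product in $\Delta$. Every resulting term has one factor $(f-g)(x_i,x_j)$, with $j$ outside the root edge $e$. Move the absolute value inside all integrals except the one over $x_j$, and fix all variables except $x_i$ and $x_j$. Since $H_a$ is simple, what remains is at most
\[
\int\dd x_i\,\Big|\int\dd x_j\,(f-g)(x_i,x_j)\,w(x_j)\Big|\le2\cut{f-g},
\]
where $0\le w\le1$. \qed

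\medskip\noindent{\bf Proof of Proposition~\ref{tri}.}
During $[0,1]$, use the flux that equals $\frac23$ on $[0,\frac12]^3\cup[\frac12,1]^3$ and vanishes elsewhere. After time $1$, use no flux. The resulting path equals $(1-t)^+$ on the two diagonal blocks and $1$ off them. Its action on $[0,1]$ is a finite constant $C_0$. After time $1$ it is bipartite, so $\rho=0$ and no further action is incurred. Its final edge density is $\frac12$. By \eqref{LB}, the conditioning event has probability at least $\ee^{-N(C_0+o(1))}$.

Every admissible pair with $h_0\equiv1$ has $h_t\ge h_T$ and $\|J\|_1\le\frac13$. Taking $\beta=-\log2$ in \eqref{Psi}, we get
\[
\cA(h,J)\ge\tfrac12T\,t(K_3,h_T)-\tfrac13\log2 .
\]
Let $C=2C_0+6$. The set $\{\tilde h\colon t(K_3,h_T)\ge C/T\}$ is closed by \eqref{count}, and the rate function exceeds $C_0+2$ on it. The claim follows from \eqref{UB}. \qed

\end{document}
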